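\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[A gap theorem for the projective limit set]{A gap theorem for the projective limit set of subgroups of arithmetic groups in $\PSL(2,\C)^q\times\PSL(2,\R)^r$}
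\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Geninska, a finitely generated nonelementary subgroup $\Gamma$ of an irreducible arithmetic group in $\PSL(2,\C)^q\times\PSL(2,\R)^r$ has a one-point projective limit set exactly when its projections lie in arithmetic Fuchsian or Kleinian groups. We prove that for groups with a cofinite projection a small projective limit set already forces arithmeticity.

If a projection of $\Gamma$ is a nonarithmetic Fuchsian group of coarea $V$, then the projective limit set has Hilbert diameter at least $V^{-1-o(1)}$ when $q=0$, and at least $V^{-2-o(1)}$ in general. The exponent $1$ is optimal: every Hilbert modular group of a real quadratic field contains such groups with diameter $O(1/(V\log V))$. If a projection is a nonarithmetic cofinite Kleinian group, then the diameter is infinite.
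\end{abstract}

\pagestyle{plain}
\setcounter{section}{-1}
\section{Introduction}

Irreducible lattices in $G=\PSL(2,\C)^q\times\PSL(2,\R)^r$ with $q+r\geq2$ are arithmetic, but their projections to the simple factors contain many nonarithmetic Fuchsian and Kleinian groups. The best known among them are the semi-arithmetic Fuchsian groups of Schmutz Schaller and Wolfart \cite{SW}, which include the triangle groups up to commensurability.

Let $\Gamma$ be a subgroup of such a lattice. It is \textit{nonelementary} if all its projections $p_i(\Gamma)$ are. Its \textit{projective limit set} $P_\Gamma$ is the closure, in the open simplex $\RP^{q+r-1}_+$, of the translation directions $(\ell(g_1):\ldots:\ell(g_{q+r}))$ of its loxodromic elements, where $\ell$ denotes translation length. Building on work of Benoist \cite{Ben} and of Dal'Bo and Kim \cite{DK}, Geninska \cite{G1} proved that for finitely generated nonelementary $\Gamma$ the set $P_\Gamma$ is a point if and only if the projections of $\Gamma$ lie in arithmetic Fuchsian or Kleinian groups.

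In this article we ask how small $P_\Gamma$ can be when it is not a point. We use the Hilbert metric of the simplex, so that
$$\diam P_\Gamma=\sup_{x,y\in P_\Gamma}\ \max_{i,k}\ \log\frac{x_iy_k}{x_ky_i}.$$
If $q=0$, $r=2$ and both projections are cofinite Fuchsian groups, this is the sum of the two Thurston distances \cite{Th} between a hyperbolic surface and its Galois conjugate.

The later work we know of does not give the order of magnitude of this diameter. In \cite{G2,G3} Geninska finds examples with big limit sets and, for $q=0$, computes the Furstenberg limit set and the dimension of $P_\Gamma$. Danciger, Gu\'eritaud and Kassel \cite{DGK} study the shape of the limit cone when all projections are Fuchsian. Closest to our question is the theorem of Belolipetsky, Cosac, D\'oria and Teixeira Paula \cite{BCDT} that there are only finitely many conjugacy classes of semi-arithmetic Fuchsian groups of bounded coarea, arithmetic dimension and stretch. For $q=0$ it yields some positive lower bound for each value of the coarea.

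Our main result, Theorem~\ref{T:Gap} in the text, is a bound by a power of the coarea.

\begin{thmA}
Let $\Delta$ be an irreducible arithmetic subgroup of $G$ and let $\theta>0$. There is $c>0$ with the following property. Let $\Gamma$ be a nonelementary subgroup of $\Delta$ such that some $p_j(\Gamma)$ is a cofinite Fuchsian group of coarea $V$. Then either $p_j(\Gamma)$ is arithmetic and $P_\Gamma$ is a point, or
$$\diam P_\Gamma\geq\begin{cases}c\,V^{-1-\theta}&\text{if }q=0,\\ c\,V^{-2-\theta}&\text{if }q>0.\end{cases}$$
If $\Delta$ is derived from a quaternion algebra over $K$, then $c$ depends only on $\theta$ and $[K:\Q]$.
\end{thmA}

For $q=0$ the exponent is the best possible, and one cannot even take $\theta=0$. This is Theorem~\ref{T:Examples}.

\begin{thmB}
Let $K$ be a real quadratic field, $A_0$ an indefinite quaternion algebra over $\Q$, possibly $M(2,\Q)$, and $\Delta\subset\PSL(2,\R)^2$ an arithmetic group defined by $A_0\otimes K$. For arbitrarily large $V$, there is a subgroup $\Gamma$ of $\Delta$ whose projections are nonarithmetic Fuchsian groups of coarea $V$ and which satisfies
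$$\diam P_\Gamma\leq\frac{C}{V\log V},$$
where $C$ depends only on $\Delta$.
\end{thmB}

For Kleinian lattices the picture is simpler, because of Mostow--Prasad rigidity (Theorem~\ref{T:Kleinian}).

\begin{thmC}
If $\Gamma\subset\Delta$ is nonelementary and some $p_j(\Gamma)$ is a nonarithmetic cofinite Kleinian group, then $\diam P_\Gamma=\infty$.
\end{thmC}

For $r\geq1$, Theorem A gives a gap for every finitely generated nonelementary group that is not virtually free (Corollary~\ref{C:NotFree}). For free groups there is no gap, even with two generators. We do not determine the optimal exponent for $q>0$. Taken over all $\Delta$, it lies between $1$ and $2$.

The proof of Theorem A looks for arithmetic subgroups of $\Gamma$. If $P_\Gamma$ is small, then the Galois conjugates of $\Gamma$ nearly coincide near every point of $\bbH^2$. We show that the elements of $\Gamma$ seen along a random path of length slightly more than $\log V$ span the quaternion algebra of an arithmetic Fuchsian group. The spectral gap of the corresponding Shimura curve bounds its discriminant by $V^{1+o(1)}$. Two algebras with such discriminants cannot both fit $\Gamma$ at the same point, and we deduce that a single algebra fits everywhere.

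Several ingredients are adapted from other contexts. Cross-ratios are recovered from lengths as in Otal \cite{Ot}. The growth estimate for random steps is of the kind used by Eskin and Margulis \cite{EM}. The comparison of the volume and the discriminant of a closed orbit, and its use together with a spectral gap, are familiar from Einsiedler, Margulis and Venkatesh \cite{EMV}. The examples are glued in the manner of Gromov and Piatetski-Shapiro \cite{GPS}.

Section 1 collects background. In Section 2 we compare two representations with almost proportional translation lengths. Section 3 contains the number theory and Section 4 the random walk arguments. The three theorems are proved in Section 5.

\section{Background}

This section recalls what we need about limit sets, quaternion algebras and the hyperbolic plane. The letters $c$ and $C$ denote positive constants that may change from line to line.

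\subsection{The projective limit set}
The following statements are proved in \cite{G1}.

\begin{theorem}[\cite{G1}]\label{T:Geninska}
Let $\Gamma$ be a nonelementary subgroup of an irreducible arithmetic group in $G$.

(i) The closure of $P_\Gamma$ in $\RP^{q+r-1}$ is the closure of the set of translation directions of all elements of $\Gamma$ that have a loxodromic component.

(ii) If $\Gamma$ is finitely generated, then $P_\Gamma$ is a point if and only if some $p_j(\Gamma)$ is contained in an arithmetic Fuchsian or Kleinian group. In this case the projections of $\Gamma$ differ only by conjugation and complex conjugation.
\end{theorem}

In particular $\diam P_\Gamma$ does not change on passing to a subgroup of finite index. If $\diam P_\Gamma\leq\varepsilon<\infty$ and $j$ is fixed, then there are $\kappa_i>0$ such that
\begin{equation}\label{E:Lengths}
e^{-\varepsilon}\kappa_i\,\ell(p_j\gamma)\leq\ell(p_i\gamma)\leq e^{\varepsilon}\kappa_i\,\ell(p_j\gamma)\qquad(\gamma\in\Gamma).
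\end{equation}

\subsection{Quaternion algebras}
Let $A$ be a quaternion algebra over a number field $K$, with reduced trace $\tr$ and reduced norm $\Nrd$. Let $\OO$ be an order and $\OO^1$ its group of elements of norm one. Each unramified infinite place $v$ gives an embedding $\phi_v:A\to M(2,\C)$, which we take to be real if $v$ is real. Up to conjugation and commensurability, the irreducible arithmetic subgroups of $G$ are the images of the groups $\OO^1$ under $(\phi_v)_v$; see \cite{Bo}. Those contained in such an image are \textit{derived} from $A$.

\begin{lemma}\label{L:Area}
Let $F$ be a totally real field of discriminant $d_F$, and let $\mathcal R$ be an order of reduced discriminant $\mathfrak n$ in a quaternion algebra over $F$ that is unramified at exactly one infinite place. Put $N=d_F^{3/2}N(\mathfrak n)$ and $Y=\mathcal R^1\backslash\bbH^2$.

(i) For $\theta>0$ there are $c,C$, depending only on $\theta$ and $[F:\Q]$, such that
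$$cN^{1-\theta}\leq\area(Y)\leq CN\prod_{\mathfrak p\mid\mathfrak n}(1-1/N\mathfrak p)^{-2}.$$

(ii) On functions of mean zero, the spectrum of the Laplacian of $Y$ lies in $[3/16,\infty)$.
\end{lemma}

\begin{proof}
Let $\mathcal M\supset\mathcal R$ be a maximal order, of reduced discriminant $\mathfrak d$. By \cite{Bo}, or \cite[Chapter 11]{MR}, the coarea of $\mathcal M^1$ is
$$8\pi(4\pi^2)^{-[F:\Q]}d_F^{3/2}\zeta_F(2)\prod_{\mathfrak p\mid\mathfrak d}(N\mathfrak p-1).$$
We have $[\mathcal M:\mathcal R]=N(\mathfrak n)/N(\mathfrak d)$, and $[\mathcal M^1:\mathcal R^1]=\prod_{\mathfrak p}[\mathcal M^1_{\mathfrak p}:\mathcal R^1_{\mathfrak p}]$ by strong approximation. In a local order the units have relative measure between $(1-1/N\mathfrak p)^2$ and $1$. Hence $[\mathcal M_{\mathfrak p}^\times:\mathcal R_{\mathfrak p}^\times]$ lies within a factor $(1-1/N\mathfrak p)^{\pm2}$ of $[\mathcal M_{\mathfrak p}:\mathcal R_{\mathfrak p}]$. It exceeds $[\mathcal M^1_{\mathfrak p}:\mathcal R^1_{\mathfrak p}]$ by a bounded factor, because $\Nrd\mathcal R_{\mathfrak p}^\times$ contains the squares of all units of $F_{\mathfrak p}$. This gives the upper bound. In the lower bound we lose a bounded factor for each prime dividing $\mathfrak n$, hence $O(N^\theta)$ in total.

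Since $\mathcal R^1$ is a congruence group, (ii) is Selberg's theorem \cite{Se} in the split case. Otherwise it follows from the Jacquet--Langlands correspondence and the bound of Gelbart and Jacquet \cite{GJ}; see \cite{Vi}.
\end{proof}

\subsection{Averages over balls}
For $t\geq1$ let $\Pi_t$ be the operator that averages a function over balls of radius $t$. The usual estimate for spherical functions gives
\begin{equation}\label{E:Norms}
\|\Pi_t\|_{L^2(\Gamma_0\backslash\bbH^2)}\leq Cte^{-t/2},\qquad \|\Pi_t\|_{L^2_0(Y)}\leq Ce^{-t/5}.
\end{equation}
Here $\Gamma_0$ is any elementary Fuchsian group, for which the spectrum lies in $[1/4,\infty)$, and $Y$ is as in Lemma~\ref{L:Area}.

For $y\in\bbH^2$ we choose $g_y\in\SL(2,\R)$ with $g_y(i)=y$. We use the operator norm on matrices, so $\|g_y^{-1}g_z\|=e^{d(y,z)/2}$. None of the norms below depends on the choice of $g_y$.

\begin{lemma}\label{L:Growth}
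Let $Z\in\mathfrak{sl}(2,\C)$ and $0<s<t$. Let $z$ be uniformly distributed in the ball of radius $t$ about $y$, and put $h=g_y^{-1}g_z$. Then $\|h^{-1}Zh\|\geq e^{t-s}\|Z\|$ with probability at least $1-Ce^{-s/3}$.
\end{lemma}

\begin{proof}
We may write $h=k\diag(e^{\rho/2},e^{-\rho/2})$, where $k$ is a rotation by a uniformly distributed angle $\varphi$. We have $\rho\geq t-s/3$ except with probability $O(e^{-s/3})$. The lower left entry of $h^{-1}Zh$ is $e^\rho(a_0+a_1e^{2i\varphi}+a_2e^{-2i\varphi})$, with $|a_0|+|a_1|+|a_2|\asymp\|Z\|$. The expression in brackets is smaller than $e^{-2s/3}\|Z\|$ in modulus on a set of angles of measure $O(e^{-s/3})$.
\end{proof}

\section{Representations with almost proportional lengths}

In this section $\Gamma\subset\SL(2,\R)$ is a torsion-free lattice of coarea $O(V)$, the number $V$ is large, and $T=\log V$. We write $\inj(y)=\frac12\min_{\gamma\neq1}d(y,\gamma y)$. We fix a homomorphism $\tau:\Gamma\to\SL(2,\C)$ such that
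\begin{equation}\label{E:Tau}
e^{-\varepsilon}\kappa\,\ell(\gamma)\leq\ell(\tau\gamma)\leq e^\varepsilon\kappa\,\ell(\gamma)\qquad(\gamma\in\Gamma),
\end{equation}
where $\kappa>0$ and $V^{-3}\leq\varepsilon\leq V^{-1}$. Put $\varepsilon'=\varepsilon T^3$. Put $\delta_0=\varepsilon'$ if $\tau$ is real and $\delta_0=\sqrt{\varepsilon'}$ otherwise. We show that near each point $\tau$ is close to a conjugate of the inclusion.

Distances on $\partial\bbH^2\subset\mathbb{CP}^1$ \textit{seen from $y$} are spherical distances after applying $g_y^{-1}$. Points are \textit{separated} if their distances are bounded below by a constant.

\begin{lemma}\label{L:Frames}
Let $\inj(y)\geq e^{-T^2}$, and let $I,J\subset\partial\bbH^2$ be disjoint closed arcs whose lengths seen from $y$ are bounded below. Then $\Gamma$ contains a hyperbolic element of length $O(T^2)$ with attracting fixed point in $I$ and repelling fixed point in $J$.
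\end{lemma}

\begin{proof}
Let $D$ be a large constant. The number $k$ of elements with $d(y,\gamma y)\leq D$ is $O(e^{2T^2})$. Consider the points at distance between $3T^2$ and $3T^2+1$ from $y$ whose direction lies in the middle third of $I$. Their area exceeds $k$ times the coarea, so they include $k+1$ points of one orbit. Hence they include two points $z$ and $\gamma_Iz$ with $d(y,\gamma_Iy)>D$.

Since $|d(\gamma_Iy,\gamma_Iz)-d(y,\gamma_Iz)|\leq1$, the angle at $y$ between $\gamma_Iy$ and $\gamma_Iz$ is $O(e^{-D/2})$. The same holds for $\gamma_I^{-1}y$ and $z$. For large $D$, both $\gamma_I$ and $\gamma_I^{-1}$ therefore map the complement of $I$ into the interior of $I$. Construct $\gamma_J$ in the same way. The product $\gamma_I\gamma_J$ has the required properties.
\end{proof}

\begin{lemma}\label{L:CrossRatio}
Let $\inj(y)\geq e^{-T^2}$. Let $\mathcal A\subset\Gamma$ be a set of at least three hyperbolic elements of length $O(T^2)$ whose fixed points, seen from $y$, are separated. Then $\kappa=1+O(\varepsilon')$. Moreover there is $\psi\in\PSL(2,\C)$ such that, seen from $y$, the fixed points $\psi^{-1}\tau(a)^\pm$ and $a^\pm$ are at distance $O(\delta_0)$ for every $a\in\mathcal A$.
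\end{lemma}

\begin{proof}
We may assume $y=i$. Put $T_*=T^3\max(1,1/\kappa)$, replace each element by a power of length between $T_*$ and $2T_*$, and add the inverses to $\mathcal A$. Write $a=\lambda_aP_a+\lambda_a^{-1}P_{a^{-1}}$, where $|\lambda_a|=e^{\ell(a)/2}$ and $P_a$ is the projection onto the attracting eigenline. Let $P'_a$ be the corresponding projection for $\tau(a)$.

\textbf{Step 1.} \textit{The fixed points of $\tau(\mathcal A)$ are separated after a conjugation.} For $b\neq a^{\pm1}$ put $x=\tr(P_aP_b)$ and $z=\tr(P'_aP'_b)$. Then
$$\tr(ab)=(\lambda_a\lambda_b+\lambda_a^{-1}\lambda_b^{-1})x+(\lambda_a\lambda_b^{-1}+\lambda_a^{-1}\lambda_b)(1-x),$$
and replacing $b$ by $b^{-1}$ exchanges $x$ and $1-x$. Since $|x|\asymp|1-x|\asymp1$, we obtain $\ell(ab)-\ell(a)-\ell(b)=2\log|x|+O(\varepsilon)$. The trace formula for $\tau$, combined with \eqref{E:Tau}, gives
$$|z|=|x|^\kappa e^{O(\varepsilon\kappa T_*)}+O\big(\varepsilon(1+|z|)\big),$$
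and likewise for $1-z$ and $1-x$. Lemma~\ref{L:Frames} provides a pair with $0.4<x<0.6$. As $|z|+|1-z|\geq1$, this pair forces $\kappa\leq2$. Hence $\varepsilon\kappa T_*\leq2\varepsilon'$, and $|z|\asymp|1-z|\asymp1$ for all pairs.

The number $z$ is a cross-ratio of the fixed points of $\tau(a)$ and $\tau(b)$. After conjugating $\tau$, by a real matrix if $\tau$ is real, we may thus assume that $P'_a$ and $P'_b$ are bounded for one pair. The matrices $2P'_a-1$ and $2P'_b-1$ span a plane in $\mathfrak{sl}(2,\C)$ on which the trace form is uniformly nondegenerate. Every other matrix $2P'_e-1$ has square $1$ and bounded pairings with these two, so it is bounded too. The bounds for $z$ now show that all fixed points are separated.

\textbf{Step 2.} \textit{Comparison of cross-ratios.} Let $a^+,b^+,e^-,f^-$ be four distinct fixed points. Write $[\cdot,\cdot]$ for the determinant of vectors representing two points. Expanding the traces gives
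$$\tfrac12\big(\ell(aebf)-\ell(ae)-\ell(bf)\big)=\log\left|\frac{[e^-,b^+][f^-,a^+]}{[e^-,a^+][f^-,b^+]}\right|+O(\varepsilon),$$
and by Step 1 the same holds for $\tau$. So the modulus of each cross-ratio for $\tau$ is the $\kappa$-th power of the one for $\Gamma$, up to a factor $1+O(\varepsilon')$.

Send one fixed point to $\infty$ on both sides. Let $x_k\in\R$ and $z_k\in\C$ be the remaining ones; there are at least five. After a dilation,
$$|z_k-z_l|=|x_k-x_l|^\kappa+O(\varepsilon').$$

\textbf{Step 3.} \textit{The exponent is close to $1$.} The triangle inequality gives $\kappa\leq1+O(\varepsilon')$. Suppose $\kappa<1$. Choose real $\alpha_1,\ldots,\alpha_4$ with $\sum\alpha_k^2=1$, $\sum\alpha_k=0$ and $\sum\alpha_kz_k=0$. Then $\sum\alpha_k\alpha_l|z_k-z_l|^2=0$, so the left side of
$$-\sum_{k,l}\alpha_k\alpha_l|x_k-x_l|^{2\kappa}=C_\kappa\int_0^\infty\Big|\sum_k\alpha_ke^{ix_k\xi}\Big|^2\frac{d\xi}{\xi^{1+2\kappa}}$$
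is $O(\varepsilon')$. In this identity, which goes back to Schoenberg \cite{Sch},
$$C_\kappa^{-1}=\int_0^\infty(1-\cos\xi)\,\xi^{-1-2\kappa}\,d\xi\asymp\frac1{\kappa(1-\kappa)}.$$
The left side tends to $1$ as $\kappa\to0$, so $\kappa\geq c$. The integral over $[1,2]$ is bounded below because the $x_k$ are separated. Hence $1-\kappa=O(\varepsilon')$.

We now have $|z_k-z_l|=|x_k-x_l|+O(\varepsilon')$. After a Euclidean motion, $z_1=x_1$, and $z_2$ is real with $z_2=x_2+O(\varepsilon')$. The squared distances to these two points give $\operatorname{Re}z_k=x_k+O(\varepsilon')$ and $\operatorname{Im}z_k=O(\sqrt{\varepsilon'})$. If $\tau$ is real, then $\operatorname{Im}z_k=0$.
\end{proof}

\begin{proposition}\label{P:Close}
Assume that the lengths of the hyperbolic elements of $\Gamma$ are bounded below by a constant, and let $X=\{y\mid\inj(y)\geq e^{-T^2}\}$. There are a measurable map $\psi:X\to\SL(2,\C)$ and a character $\chi:\Gamma\to\{\pm1\}$ such that $\tau(\gamma)\psi(y)=\chi(\gamma)\psi(\gamma y)\gamma$ and
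$$\|g_y^{-1}\psi(y)^{-1}\psi(z)g_z-g_y^{-1}g_z\|\leq C\delta_0T^2e^{d(y,z)/2}$$
whenever the segment $[y,z]$ lies in $X$ and has length at most $T^2$.
\end{proposition}

\begin{proof}
For $y\in X$ choose three elements with separated fixed points by Lemma~\ref{L:Frames}, and let $\psi(y)\in\PSL(2,\C)$ be given by Lemma~\ref{L:CrossRatio}. We make these choices measurably on a fundamental set and extend them equivariantly.

Let $d(y,z)\leq1$. Choose a third triple whose fixed points are separated from those used at $y$ and at $z$, and apply Lemma~\ref{L:CrossRatio} to its union with each of the first two triples. A M\"obius transformation that moves three separated points by $O(\delta_0)$ is within $O(\delta_0)$ of the identity. Hence, for any lifts to $\SL(2,\C)$,
$$g_y^{-1}\psi(y)^{-1}\psi(z)g_y=\pm1+O(\delta_0).$$
These signs satisfy the cocycle relation on nearby triples, so they define a double cover of $X$. The set $X$ is the complement of disjoint horoballs and is simply connected. We can therefore choose the lifts so that the sign is $+$ whenever $y$ and $z$ are joined in $X$ by a path of length at most $1$. The sign $\chi(\gamma)$ is then independent of $y$ and multiplicative.

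Finally, cut $[y,z]$ into at most $T^2+1$ pieces of length at most $1$, with endpoints $z_k$, and multiply the estimates for the pieces. The result follows because the norms $\|g_{z_k}^{-1}g_{z_{k+1}}\|$ have product $e^{d(y,z)/2}$.
\end{proof}

\section{Arithmetic subalgebras}

We now return to subgroups of arithmetic groups. After fixing the setting for the proof of Theorem A, we show how quaternion subalgebras arise from $\Gamma$ and that those of small discriminant stay apart.

\subsection{The setting}\label{S:Setting}
Let $\Gamma$ be as in Theorem A, with $p_j(\Gamma)$ of coarea at most $V$. Passing to a subgroup of bounded index, we regard $\Gamma$ as a subgroup of $\OO^1\cap(1+3\OO)$, which is torsion-free by Minkowski's lemma.

Put $n=4[K:\Q]$. We then replace $K$ by $\Q(\tr\Gamma)$, $A$ by $\Q[\Gamma]$ and $\OO$ by its intersection with $\Q[\Gamma]$; see \cite[Theorem 3.2.1]{MR}. Now $j$ corresponds to a real place, which we call $1$, and we identify $\Gamma$ with $\phi_1(\Gamma)\subset\SL(2,\R)$. Each $\phi_v|_\Gamma$ is one of the original projections, up to conjugation and complex conjugation. If $q=0$, all $\phi_v$ are real.

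Fix an integer $m\geq4(n+10)$ and put
\begin{gather*}
T=\log V,\qquad t=T/m,\qquad M=m+n+7,\qquad R=(M+2)t,\qquad Q=Ve^t,\\
\delta=V^{-1}e^{-(n+10)t},\qquad\delta_1=\delta e^t,\qquad\delta_2=\delta e^{3t},\qquad\eta=e^{-2t}.
\end{gather*}
As $V\to\infty$,
\begin{equation}\label{E:Small}
\delta e^R\to0\qquad\text{and}\qquad\delta_2Q/\eta\to0.
\end{equation}
Throughout Sections 3 and 4 we assume that $V$ is sufficiently large and that
\begin{equation}\label{E:Hyp}
\diam P_\Gamma\leq\varepsilon:=\begin{cases}\delta T^{-6}&\text{if }q=0,\\ \delta^2T^{-8}&\text{if }q>0.\end{cases}
\end{equation}
All constants depend only on $m$, $n$ and the index of the subgroup taken above.

By \eqref{E:Lengths}, Section 2 applies to each $\tau=\phi_v$, and Lemma~\ref{L:CrossRatio} gives $\kappa\leq2$. So the trace of a hyperbolic element of length at most $1$ is an algebraic integer of bounded degree with bounded conjugates. There are finitely many such numbers, so the lengths of hyperbolic elements are bounded below.

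Proposition~\ref{P:Close} now gives maps $\psi_v$, with $\psi_1=1$ and with error at most $\delta e^{d(y,z)/2}$. We replace $\Gamma$ by the common kernel of the characters $\chi$. It has bounded index and contains all squares, so small injectivity radii change by a factor at most $2$. Every point used below lies within distance $O(T)$ of a point whose injectivity radius is bounded below. Hence all segments that occur lie in $X$.

For $u\in A$ and unramified $v$ put
$$\phi_v^y(u)=g_y^{-1}\psi_v(y)^{-1}\phi_v(u)\psi_v(y)g_y,\qquad\omega_y(u)=\max_v\|\phi_v^y(u)-\phi_1^y(u)\|.$$
Let $\|u\|_y$ be the largest of the numbers $\|\phi_v^y(u)\|$ and of the values of $\sqrt{\Nrd u}$ at the ramified infinite places. Proposition~\ref{P:Close} has two consequences. First, if $\gamma\in\Gamma$ and $d(\gamma x,y)\leq\rho=O(T)$, then
\begin{equation}\label{E:Elements}
\|g_y^{-1}\psi_v(y)^{-1}\phi_v(\gamma)\psi_v(x)g_x-g_y^{-1}\gamma g_x\|\leq\delta e^{\rho/2}.
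\end{equation}
In particular $\omega_y(\gamma)\leq\delta\|\phi_1^y(\gamma)\|$ if $d(\gamma y,y)=O(T)$. Second, with $h=g_y^{-1}g_z$,
\begin{equation}\label{E:Transport}
\phi_v^z(u)=h^{-1}\phi_v^y(u)h+O\big(\delta e^{d(y,z)}\|\phi_v^y(u)\|\big).
\end{equation}

We fix a constant $\eta_0>0$ such that the elements $u\in\OO$ with $\|u\|_y\leq\eta_0$ are nilpotent and proportional over $K$. This is possible because $\tr u$, $\Nrd u$ and $\tr(uu')$ are algebraic integers, which vanish if all their conjugates have modulus less than $1$. If $A$ is a division algebra, the only such element is $0$.

\subsection{Spaces spanned by group elements}
Let $E$ be the set of embeddings $K\to\C$ that belong to unramified places. Let $F$ be the subfield on which they all agree, and put $f=[F:\Q]$. We consider the condition
\begin{itemize}
\item[$(*)$] every embedding of $K$ that agrees on $F$ with those in $E$ belongs to $E$.
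\end{itemize}
It holds with $F=\Q$ if $A$ is a matrix algebra.

Under $(*)$, a \textit{form} is a quaternion $F$-subalgebra $B$ of $A$. It spans $A$ over $K$. The field $F$ is totally real and $B$ is unramified at exactly one infinite place. We put $\OO_B=\OO\cap B$ and $Y_B=\OO_B^1\backslash\bbH^2$, and we write $N(B)$ for the number $N$ attached to $\OO_B$ in Lemma~\ref{L:Area}.

\begin{lemma}\label{L:Liouville}
Assume $(*)$.

(i) Let $\alpha\in\OO_K$. Suppose that $|\sigma\alpha-\sigma'\alpha|\leq a$ for $\sigma,\sigma'\in E$ and that $|\sigma\alpha|\leq b$ for $\sigma\notin E$. If $ab^{f-1}$ is smaller than a suitable constant, then $\alpha\in F$.

(ii) For a form $B$, the group $\Gamma\cap B$ has index at most $[K:F]$ in the normalizer of $B$ in $\Gamma$.
\end{lemma}

\begin{proof}
(i) The algebraic integer $[K:F]\alpha-\mathrm{Tr}_{K/F}\,\alpha$ has norm $O\big((ab^{f-1})^{[K:F]}\big)$, so it vanishes.

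(ii) By the Skolem--Noether theorem, an element of the normalizer is $\lambda b$ with $b\in B^\times$ and $\lambda\in K^\times$. Taking norms gives $\lambda^2\in F$. The class of $\lambda$ defines a homomorphism with kernel $\Gamma\cap B$ into $\{\lambda\in K^\times\mid\lambda^2\in F\}/F^\times$. By Kummer theory this group has order at most $[K:F]$.
\end{proof}

Let $W(x,y,\rho)\subset A$ be the $\Q$-span of
$$S(x,y,\rho)=\{\gamma\in\Gamma\mid d(\gamma x,y)\leq\rho\}.$$
We call a $\Q$-subspace $W$ of $A$ \textit{large} if the group $\{\gamma\in\Gamma\mid\gamma W=W\}$ is nonelementary.

\begin{lemma}\label{L:Large}
Let $d(x,y)\leq\rho\leq R$ and suppose that $W=W(x,y,\rho)$ is large. Then $(*)$ holds and $W$ is a form. Moreover $W=W(x',y',\rho')$ whenever $\rho'\leq R$ and $W\subset W(x',y',\rho')$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the stabilizer of $W$. Then $B=\Q[\Gamma']$ is a quaternion algebra over $K'=\Q(\tr\Gamma')$. The space $W$ is a left $B$-module, and it contains $B$ because $1\in W$. By \eqref{E:Lengths}, the traces of $\Gamma'$ are unbounded exactly under the embeddings in $E$. So $E$ consists of all extensions of some set $E'$ of embeddings of $K'$.

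To prove $(*)$ we may assume that $A$ is a division algebra. Then $k=\dim_{K'}W$ is a multiple of $4$. We give $A\otimes\R$ the Euclidean norm defined by the matrices $g_y^{-1}\psi_v(y)^{-1}\phi_v(u)\psi_v(x)g_x$ at the unramified places and by $\Nrd$ at the ramified ones. Nonzero elements of $\OO$ have nonzero integral reduced norm, so their lengths are bounded below. By Minkowski's theorem every subgroup of $\OO$ has covolume at least $c$ in its span.

Since $W$ is a $K'$-space, $W\otimes\R$ is the orthogonal sum of its ramified part and its unramified part, and the latter has dimension $k|E'|$. Choose a $\Q$-basis of $W$ in $S(x,y,\rho)$. The ramified components of these vectors are bounded. By \eqref{E:Elements}, their unramified components have length $O(e^{\rho/2})$ and lie within $O(\delta e^{\rho/2})$ of the four-dimensional space $\{(u,\ldots,u)\mid u\in M(2,\R)\}$.

If $|E'|\geq2$, then $k|E'|\geq8$, and Laplace expansion bounds the covolume of the basis by
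$$O\big(e^{2\rho}(\delta e^{\rho/2})^4\big)=O\big((\delta e^R)^4\big).$$
This contradicts \eqref{E:Small}. Hence $|E'|=1$, which implies $(*)$.

Now let $W'=W(x',y',\rho')\supset W$; this includes the case $W'=W$. For $\gamma,\gamma'\in S(x',y',\rho')$, the conjugates of $\tr(\gamma\gamma'^{-1})$ under $E$ differ by $O(\delta e^R)$, by \eqref{E:Elements}. The other conjugates are at most $2$ in modulus. By Lemma~\ref{L:Liouville}, the nondegenerate bilinear form $\tr(u\bar u')$ takes values in $F$ on $W'$.

As $W'\supset B$ contains a $K$-basis of $A$, it follows that $\dim_\Q W'\leq4f$ and $K'\subset F$. On the other hand $[K:K']\leq|E|=[K:F]$. Thus $K'=F$ and $B=W=W'$.
\end{proof}

\subsection{Forms that are close to the group}
For the rest of this section we assume $(*)$. Let $B$ be a form. There are $a_v\in\SL(2,\C)$ with $\phi_v=a_v\phi_1a_v^{-1}$ on $B$. Put $b_v(y)=g_y^{-1}\psi_v(y)^{-1}a_vg_y$, so that
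$$\phi_v^y=b_v(y)\,\phi_1^y\,b_v(y)^{-1}\quad\text{on }B.$$
Let $\beta_B(y)$ be the largest norm of the trace-free part of a matrix $b_v(y)$. It measures how well $B$ fits $\Gamma$ at $y$, and $\beta_{\gamma B\gamma^{-1}}(\gamma y)=\beta_B(y)$ for $\gamma\in\Gamma$. If $\beta_B(y)\leq1$, then $\omega_y(u)\leq C\beta_B(y)\|u\|_y$ for $u\in B$, and Proposition~\ref{P:Close} gives
\begin{equation}\label{E:Beta}
b_v(z)=h^{-1}b_v(y)h+O(\delta e^{d(y,z)}),\qquad h=g_y^{-1}g_z.
\end{equation}

For any $y\in\bbH^2$ we give $B\otimes\R$ the Euclidean norm defined by $g_y^{-1}\phi_1(u)g_y$ and by $\Nrd$ at the ramified places. It is comparable to $\|\cdot\|_y$ when $\beta_B(y)\leq1$. The trace-zero elements of $\OO_B$ form a lattice $\OO_B^0$ of covolume $\asymp N(B)$, because $\OO_B$ and $\OO_F$ have covolumes $\asymp d_F^2N(\mathfrak n)$ and $\asymp d_F^{1/2}$.

Choose successively $F$-independent elements $u_1,u_2,u_3\in\OO_B^0$ of least possible lengths $\mu_1\leq\mu_2\leq\mu_3$. Minkowski's second theorem gives
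\begin{equation}\label{E:Minima}
(\mu_1\mu_2\mu_3)^f\leq CN(B),
\end{equation}
and the two sides are comparable if $f=1$. If $B$ is a division algebra, then $\mu_1\geq c$. This is always so when $f>1$.

\begin{lemma}\label{L:Thick}
For each form $B$ there is a set $\Theta_B\subset\bbH^2$, the complement of a possibly empty family of disjoint open horoballs, on which $\mu_1\geq c$ and, if $f=1$, $\mu_3\leq C\sqrt{N(B)}$. It is $\OO_B^1$-invariant and covers at least half of the area of $Y_B$. Moreover $\Theta_{\gamma B\gamma^{-1}}=\gamma\Theta_B$ for $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For $f>1$ take $\Theta_B=\bbH^2$. Let $f=1$ and $N=N(B)$. For a Borel subalgebra $P$ of the trace-zero part of $B$, let $a_P(y)$ be the covolume of $P\cap\OO_B^0$. It is a constant times the exponential of a Busemann function centred at a cusp of $Y_B$.

Two distinct Borel subalgebras meet in a line of semisimple elements, and a nonzero integral semisimple element has length at least $c$. Hence $a_Pa_{P'}\geq cN$. For a small constant $c_1$, the horoballs $\{a_P<2c_1\sqrt N\}$ are therefore disjoint. Let $\Theta_B$ be the complement of the horoballs $\{a_P<c_1\sqrt N\}$, whose area in $Y_B$ is half that of the larger ones.

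Let $y\in\Theta_B$. If the commutator $[u_1,u_2]$ is not in the plane $P$ spanned by $u_1$ and $u_2$, then $\mu_3\leq C\mu_1\mu_2$, so $\mu_3^2\leq CN$. Otherwise $P$ is a Borel subalgebra and $\mu_3\asymp N/a_P(y)\leq C\sqrt N$. In both cases $\mu_1\geq cN/\mu_3^2\geq c$.
\end{proof}

\begin{lemma}\label{L:Unique}
At a given point $y$ there is at most one form $B$ with $N(B)\leq Q$, $\beta_B(y)\leq\delta_2$ and $\mu_1\geq c\eta$.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be two such forms, with $\mu_2'\leq\mu_2$. For $k\leq3$ and $l\leq2$, the number $\tr(u_ku_l')$ satisfies the hypotheses of Lemma~\ref{L:Liouville}(i) with $a=O(\delta_2\mu_2\mu_3)$ and $b=O(\mu_2\mu_3)$. By \eqref{E:Minima} we have $ab^{f-1}=O(\delta_2Q/\eta)$, which tends to $0$. So these traces lie in $F$, and $u_1',u_2'\in B$.

The element $w=[u_1',u_2']\in B\cap B'$ spans the orthogonal complement of $u_1',u_2'$ in the trace-zero part of $A$. If $w$ is not nilpotent, then $u_1',u_2',w$ are independent and $B=B'$. Suppose $w$ is nilpotent. The pairings of $u_3'$ with $u_1'$ and $u_2'$ lie in $F$, so $u_3'=u+\lambda w$ with $u\in B$ of trace zero and $\lambda\in K$. Here $\tr(uw)=\tr(u_3'w)\in F^\times$. Comparing reduced norms gives $\lambda\in F$, so again $B=B'$.
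\end{proof}

\begin{lemma}\label{L:NoShort}
There are constants $\eta_1,c_0>0$ with the following property. If $N(B)\leq Q$, $y\in\Theta_B$ and $\beta_B(y)\leq\delta_2$, then no nonzero $u\in\OO$ satisfies $\|u\|_y\leq\eta_1$ and $\omega_y(u)\leq\eta_1Q^{-1/2}$. Furthermore $\inj(y)\geq c_0$.
\end{lemma}

\begin{proof}
Take $\eta_1\leq\eta_0$. Such an element $u$ is nilpotent, so $A$ is a matrix algebra and $f=1$. By Lemma~\ref{L:Thick}, the conjugates of $\tr(uu_k)$ differ by $O\big((\omega_y(u)+\delta_2)\sqrt Q\big)$. For small $\eta_1$ these traces are rational by Lemma~\ref{L:Liouville}. Then $u\in\OO_B^0$, contrary to $\mu_1\geq c$.

If $\inj(y)$ is small, it is realized by a parabolic element $\gamma$. For the appropriate sign, $u=\gamma\mp1$ satisfies $\|u\|_y=O(\inj(y)+\delta)$ and $\omega_y(u)\leq C\delta$, by \eqref{E:Elements}. The first assertion now bounds $\inj(y)$ from below.
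\end{proof}

We take $c_0$ so small that every hyperbolic surface has a point of injectivity radius at least $c_0$.

\section{Random walks}

We keep the setting of \S\ref{S:Setting} and put $M'=20M$. Starting from a point $y_0$, we choose $y_{k+1}$ uniformly in the ball of radius $t$ about $y_k$, for $0\leq k<3M'$. An event is \textit{likely} if its probability tends to $1$ as $V\to\infty$, uniformly in $\Gamma$ and in the admissible starting points. The number of steps is bounded, so we may combine likely events for all steps.

We first show that the walk finds a form of small discriminant, and then that this form must fit $\Gamma$ already at the starting point.

\subsection{Finding a form}

\begin{lemma}\label{L:Recurrence}
Let $\inj(y_0)\geq c_0$ and $s=t/(3M')$. It is likely that, for all $k$, every $u\in\OO$ with $\|u\|_{y_k}\leq\eta$ satisfies $\|u\|_{y_0}\leq e^{-k(t-s)}\eta$. In that event $\inj(y_k)\geq c\eta$ for all $k$.
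\end{lemma}

\begin{proof}
We may assume that $A$ is a matrix algebra. The elements $u\in\OO$ with $\|u\|_{y_k}\leq\eta_0$ are nilpotent and proportional over $K$. Apply Lemma~\ref{L:Growth}, with $s/2$ in place of $s$, to the matrices $\phi_v^{y_k}(u)$ for one of them. By \eqref{E:Transport} it is likely that all of them satisfy $\|u\|_{y_{k+1}}\geq e^{t-s}\|u\|_{y_k}$.

Assume this for all $k$. If $\|u\|_{y_{k+1}}\leq\eta$, then $\|u\|_{y_k}\leq Ce^t\eta\leq\eta_0$, and hence $\|u\|_{y_k}\leq e^{s-t}\|u\|_{y_{k+1}}$. The first assertion follows by descending induction. The second follows by applying it to $u=\gamma\mp1$ with $\gamma$ parabolic, as in Lemma~\ref{L:NoShort}.
\end{proof}

\begin{lemma}\label{L:FindLarge}
If $\inj(y_0)\geq c\eta$, then it is likely that one of the spaces $W_k=W(y_0,y_k,kt)$, $1\leq k\leq M$, is large.
\end{lemma}

\begin{proof}
The spaces $W_k$ increase. So the set $I$ of indices $k<M$ with $W_k=W_{k+1}$ has at least $M-1-n=m+6$ elements. Fix one of the at most $2^M$ possibilities for $I$.

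Consider the paths for which $W_1,\ldots,W_k$ are not large and $W_l=W_{l+1}$ for all $l\in I$ with $l<k$. Let $\nu_k$ be the density on $\Gamma\backslash\bbH^2$ of the position at time $k$, restricted to these paths. A packing argument gives $\nu_1\leq C\eta^{-2}$, so $\|\nu_1\|_2\leq Ce^{2t}$. For every $k$ we have $\nu_{k+1}\leq\Pi_t\nu_k$ and hence $\|\nu_{k+1}\|_2\leq\|\nu_k\|_2$.

For $k\in I$ we can do better. Let $\mathcal Z$ be the quotient by $\Gamma$ of the set of pairs $(y,W)$, where $y\in\bbH^2$ and $W$ is a subspace that is not large. It is a disjoint union of quotients of $\bbH^2$ by elementary groups. Since $W(y_0,\gamma y,\rho)=\gamma W(y_0,y,\rho)$, the map
$$\Gamma y\longmapsto\Gamma\big(y,W(y_0,y,kt)\big)$$
embeds the set $\{\nu_k>0\}$ in $\mathcal Z$ and preserves area. Let $\tilde\nu_k$ be the transported density. On the paths counted by $\nu_{k+1}$, the last step does not change the second coordinate. Hence $\tilde\nu_{k+1}\leq\Pi_t\tilde\nu_k$ on $\mathcal Z$, and \eqref{E:Norms} gives
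$$\|\nu_{k+1}\|_2\leq Cte^{-t/2}\|\nu_k\|_2.$$

By the Cauchy--Schwarz inequality and $V=e^{mt}$, the probability that no $W_k$ is large is at most
$$2^M\,C\sqrt V\,e^{2t}\,(Cte^{-t/2})^{m+6}=O(t^{m+6}e^{-t}).\qedhere$$
\end{proof}

In particular, by Lemma~\ref{L:Large}, condition $(*)$ holds. Put
$$\mathcal B_k=W(y_k,y_{k+M},Mt).$$
For a form $B$, let $\Omega_B$ be the set of points $y$ with $\inj(y)\geq c\eta$, for the constant $c$ of Lemma~\ref{L:Recurrence}, such that the walk started at $y$ satisfies $\mathcal B_0=\mathcal B_{M'}=B$ with probability greater than $0.9$. These sets are pairwise disjoint, and $\Omega_{\gamma B\gamma^{-1}}=\gamma\Omega_B$ for $\gamma\in\Gamma$.

We write $D=e^{Mt}$. The elements of $S(y_k,y_{k+M},Mt)$ move both $y_k$ and $y_{k+M}$ by at most $2Mt$. So their images under $\phi_1^{y_k}$ and $\phi_1^{y_{k+M}}$ have norm at most $D$.

\begin{lemma}\label{L:Located}
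We have $\beta_B\leq C\delta$ on $\Omega_B$.
\end{lemma}

\begin{proof}
Start the walk at $y\in\Omega_B$ and put $z=y_{M'}$. By \eqref{E:Norms} for the trivial group, the probability that $d(y,z)<M't/2$ is at most $Ce^{M't/4}(Cte^{-t/2})^{M'-1}$, which tends to $0$. The direction of $z$ at $y$ is uniformly distributed. Hence there are two outcomes with $\mathcal B_{M'}=B$ and $d(y,z)\geq M't/2$ whose directions make an angle of at least $\pi/2$.

Consider one of them. The form $B$ has an $F$-basis $\gamma_1,\ldots,\gamma_4$ in $\Gamma$ with $\|\phi_1^z(\gamma_k)\|\leq D$. Its Gram determinant is a nonzero integer of $F$ whose conjugates at the ramified places are bounded. So the determinant of the four vectors $\phi_1^z(\gamma_k)$ in $M(2,\R)$ is at least $c$ in modulus.

Choose $g_y^{-1}g_z=\diag(e^{\rho/2},e^{-\rho/2})$ with $\rho=d(y,z)$. One of the matrices $\phi_1^z(\gamma_k)$ has upper right entry at least $cD^{-3}$ in modulus. Passing from $z$ to $y$ multiplies this entry by $e^\rho\geq D^{10}$ and does not increase the others. After division by its norm, $\phi_1^y(\gamma_k)$ is therefore within $o(1)$ of a nilpotent matrix whose image is the direction of $z$.

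The two outcomes give two such elements $a,b\in\Gamma\cap B$. After division by their norms, the images of $a$, $b$, $ab$, $ba$ under $\phi_1^y$ form a basis of $M(2,\R)$ with determinant bounded away from zero. All four elements move $y$ by $O(T)$. By \eqref{E:Elements}, conjugation by $b_v(y)$ moves each of the four basis vectors by at most $\delta$. Hence $b_v(y)=\pm1+O(\delta)$.
\end{proof}

\begin{proposition}\label{P:Seed}
If $\inj(y_0)\geq c_0$, then it is likely that $B=\mathcal B_0$ is a form with $N(B)\leq Q$, $y_M\in\Omega_B$ and $\Omega_B\cap\Theta_B\neq\emptyset$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:Recurrence} and~\ref{L:FindLarge}, it is likely that for each $k\leq2M'$ one of the spaces $W(y_k,y_{k+l},lt)$, $l\leq M$, is large. This space lies in $\mathcal B_k$, and both $\mathcal B_k$ and $\mathcal B_{k+1}$ lie in $W(y_k,y_{k+M},R)$. By Lemma~\ref{L:Large}, all the spaces $\mathcal B_0,\ldots,\mathcal B_{2M'}$ are then one and the same form $B$.

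The space $\mathcal B_0$ is determined by the first $M$ steps. By the Markov property and Markov's inequality, it is likely that $y_M$ and $y_{M'}$ lie in $\Omega_B$. It is thus also likely that, conditionally on the first $M$ steps, $y_{M'}\in\Omega_B$ with probability at least $0.9$. Fix $y_0,\ldots,y_M$ with this property, and project the rest of the walk to $Y_B$.

The form $B$ has an $F$-basis $\gamma_1,\ldots,\gamma_4$ in $\Gamma$ with $\|\phi_1^{y_M}(\gamma_k)\|\leq D$. If $u\in\OO_B^1$ and $\|\phi_1^{y_M}(u-1)\|\leq c/D$, then the integers $\tr((u-1)\gamma_k)$ of $F$ have norm less than $1$ in modulus, so $u=1$. By a packing argument in $\SL(2,\R)$, the density of $y_{M+1}$ on $Y_B$ is $O(D^3)$. Now \eqref{E:Norms} shows that a set $U\subset Y_B$ of area $O(V)$ contains the image of $y_{M'}$ with probability at most
\begin{equation}\label{E:Mixing}
\frac{\area(U)}{\area(Y_B)}+C\sqrt V\,D^{3/2}(Ce^{-t/5})^{19M-1}=\frac{\area(U)}{\area(Y_B)}+o(1).
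\end{equation}

The quotient of $\Omega_B$ by the normalizer of $B$ in $\Gamma$ injects into $\Gamma\backslash\bbH^2$. By Lemma~\ref{L:Liouville}(ii), the image of $\Omega_B$ in $Y_B$ has area $O(V)$. Taking this image for $U$, we obtain $\area(Y_B)=O(V)$. Lemma~\ref{L:Area}(i) then gives $N(B)\leq V^{1+1/m}=Q$.

Finally, take for $U$ the complement of the image of $\Theta_B$. By \eqref{E:Mixing}, $y_{M'}\in\Theta_B$ with probability at least $1/2-o(1)$. Hence $\Theta_B$ meets $\Omega_B$.
\end{proof}

\subsection{Going back to the starting point}

\begin{proposition}\label{P:Improve}
Let $B_0$ be a form with $N(B_0)\leq Q$, and let $y_0\in\Theta_{B_0}$. If $\beta_{B_0}(y_0)\leq\delta_2$, then $\beta_{B_0}(y_0)\leq\delta_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:NoShort} we have $\inj(y_0)\geq c_0$. Start the walk at $y_0$.

\textbf{Step 1.} Call a point $y$ \textit{cuspidal} if some nonzero $u\in\OO$ satisfies $\|u\|_y\leq\eta$ and $\omega_y(u)\leq\delta_2$. We claim that in the event of Lemma~\ref{L:Recurrence} no $y_k$ is cuspidal. Otherwise the corresponding element $u$ satisfies $\|u\|_{y_0}\leq\eta$ and
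$$\omega_{y_0}(u)\leq2\|u\|_{y_0}\leq2e^{t-kt}\eta.$$
By \eqref{E:Transport} we also have $\omega_{y_0}(u)\leq Ce^{kt}\delta_2$. Multiplying the two bounds gives $\omega_{y_0}(u)^2\leq Ce^t\eta\delta_2=o(1/Q)$. This contradicts Lemma~\ref{L:NoShort}.

\textbf{Step 2.} At a point $y$ that is not cuspidal, every form with $\beta_B(y)\leq\delta_2$ has $\mu_1\geq c\eta$. By Lemma~\ref{L:Unique}, at most one of these forms has $N(B)\leq Q$.

Suppose that $y_k$ is not cuspidal, that this form $B$ exists at $y_k$, and that $\beta_B(y_k)>\delta_1$. The form is determined by $y_k$. So Lemma~\ref{L:Growth} and \eqref{E:Beta} make it likely, conditionally on $y_k$, that
$$\beta_B(y_{k+1})\geq e^{t/2}\beta_B(y_k)-C\delta e^t>\delta_1.$$

\textbf{Step 3.} Choose a path on which the likely events of Steps 1 and 2 and of Proposition~\ref{P:Seed} all occur, and put $B=\mathcal B_0$. Then $N(B)\leq Q$, and $\beta_B(y_M)\leq\delta_1$ by Lemma~\ref{L:Located}.

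If $\beta_B(y_{k+1})\leq\delta_1$, then \eqref{E:Beta} gives $\beta_B(y_k)\leq Ce^t\delta_1\leq\delta_2$. So $B$ is the form of Step 2 at $y_k$, and it follows that $\beta_B(y_k)\leq\delta_1$. By descending induction $\beta_B(y_0)\leq\delta_1$. Uniqueness at $y_0$ gives $B=B_0$.
\end{proof}

\section{Small projective limit sets}

In this section we prove the theorems of the introduction.

\subsection{Groups with a Fuchsian projection}

\begin{theorem}\label{T:Gap}
In the setting of \S\ref{S:Setting}, if $V$ is sufficiently large and \eqref{E:Hyp} holds, then $p_j(\Gamma)$ is arithmetic. Consequently Theorem A holds.
\end{theorem}

\begin{proof}
Proposition~\ref{P:Seed} and Lemma~\ref{L:Located} give a form $B$ with $N(B)\leq Q$ and a point of $\Theta_B$ where $\beta_B\leq\delta_1$. If $y$ is any such point, then $\inj(y)\geq c_0$ by Lemma~\ref{L:NoShort}. By \eqref{E:Beta}, every $z\in\Theta_B$ with $d(y,z)\leq1$ satisfies $\beta_B(z)\leq\delta_2$, and hence $\beta_B(z)\leq\delta_1$ by Proposition~\ref{P:Improve}. Since $\Theta_B$ is connected, $\beta_B\leq\delta_1$ on all of $\Theta_B$.

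Let $\gamma\in\Gamma$. The sets $\Theta_B$ and $\gamma\Theta_B$ meet. Indeed, otherwise a boundary horocycle of $\Theta_B$ would lie in a larger horoball removed from $\gamma\Theta_B$. The boundary of that horoball would lie in a still larger one removed from $\Theta_B$, contradicting disjointness.

At a common point, both $B$ and $\gamma B\gamma^{-1}$ satisfy the hypotheses of Lemma~\ref{L:Unique}. Hence $\Gamma$ normalizes $B$. By Lemma~\ref{L:Liouville}(ii), $\Gamma\cap B$ has finite index in $\Gamma$. It is a lattice contained in the arithmetic Fuchsian group $\OO_B^1$, so $p_j(\Gamma)$ is arithmetic. Then $P_\Gamma$ is a point by Theorem~\ref{T:Geninska}.

To deduce Theorem A, choose $m$ with $2(n+10)/m<\theta$. For large $V$, the number $\varepsilon$ in \eqref{E:Hyp} is at least $V^{-1-\theta}$ if $q=0$, and at least $V^{-2-\theta}$ if $q>0$. We used $V$ only as an upper bound for the coarea, and coareas are at least $\pi/21$. So the remaining values of $V$ are covered by decreasing $c$.

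If $\Delta$ is derived from a quaternion algebra, the index of the first subgroup taken in \S\ref{S:Setting} is at most $3^n$. All constants then depend only on $m$ and $n$.
\end{proof}

\begin{corollary}\label{C:NotFree}
Let $r\geq1$, and let $\Gamma$ be a finitely generated nonelementary subgroup of $\Delta$ that is not virtually free. If $\diam P_\Gamma<\infty$, then $\Gamma$ is isomorphic to a cocompact Fuchsian group, and the alternative of Theorem A holds with $V=2\pi|\chi(\Gamma)|$, where $\chi(\Gamma)$ is the rational Euler characteristic.
\end{corollary}

\begin{proof}
Let $j$ be a real factor. By \eqref{E:Lengths} and the discreteness of $\Delta$, the group $p_j(\Gamma)\cong\Gamma$ has no elliptic element of infinite order. It is therefore discrete \cite[Theorem 8.4.1]{Be}. A finitely generated Fuchsian group that is not virtually free is cocompact.
\end{proof}

\begin{rem}
There is no gap for free groups. Take a loxodromic $g\in\Delta$ whose translation direction is not $(1:\ldots:1)$, and a conjugate $h$ that shares no fixed point with $g$ in any factor. For large $k$ the group $\Gamma=\langle g^k,h^k\rangle$ is a Schottky group in every factor. A cyclically reduced word of length $l$ has translation length $l(k\ell(g_i)+O(1))$ in the $i$-th factor. So $\diam P_\Gamma=O(1/k)$, while $P_\Gamma$ is not a point by Theorem~\ref{T:Geninska}(ii).
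\end{rem}

\subsection{Groups with a Kleinian projection}

\begin{theorem}\label{T:Kleinian}
Let $\Gamma\subset\Delta$ be nonelementary, with $p_j(\Gamma)$ a cofinite Kleinian group. If $\diam P_\Gamma<\infty$, then $p_j(\Gamma)$ is arithmetic.
\end{theorem}

\begin{proof}
We may assume that $\Gamma$ is torsion-free. By \eqref{E:Lengths}, each nontrivial element is parabolic in all factors or loxodromic in all factors. The lengths of the loxodromic elements are bounded below in $p_j(\Gamma)$, hence in each $p_i(\Gamma)$.

The closure of a nondiscrete nonelementary subgroup of $\PSL(2,\C)$ has identity component $\PSL(2,\C)$ or a conjugate of $\PSL(2,\R)$. Such a subgroup contains nontrivial elements arbitrarily close to the identity that are not parabolic. Hence each $p_i(\Gamma)$ is discrete.

A compact core of $p_i(\Gamma)\backslash\bbH^3$ has Euler characteristic $\chi(\Gamma)=0$. Its boundary therefore consists of tori, which correspond to cusps, and $p_i(\Gamma)$ is cofinite. By Mostow--Prasad rigidity, $\ell(p_i\gamma)=\ell(p_j\gamma)$ for all $\gamma\in\Gamma$. So $P_\Gamma$ is a point, and Theorem~\ref{T:Geninska}(ii) applies.
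\end{proof}

\subsection{Examples with a small projective limit set}
We glue two Shimura curves of area $O(\nu^2)$ along a common closed geodesic. The Galois conjugate of the resulting surface differs from it by a twist of size $O(\nu^{-2})$.

\begin{theorem}\label{T:Examples}
Let $\Delta$ be as in Theorem B. For infinitely many integers $\nu$ there is $\Gamma\subset\Delta$ whose projections are nonarithmetic Fuchsian groups of coarea $V_\nu=O(\nu^2)$, with $V_\nu\to\infty$ and $\diam P_\Gamma=O(1/(\nu^2\log\nu))$.
\end{theorem}

\begin{proof}
Write $K=\Q(\sqrt k)$ and $A_0=\left(\frac{a,b}{\Q}\right)$, with integers $a,b,k$, where $a$ is positive and not a square. Let $\mathbf i,\mathbf j$ be the standard generators and $\OO=\OO_K[\mathbf i,\mathbf j]$. It suffices to find the groups in $\OO^1/\{\pm1\}$, since intersecting with $\Delta$ costs a bounded index. The two embeddings $\phi_\pm$ are given by
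$$\sqrt k\mapsto\pm\sqrt k,\qquad\mathbf i\mapsto\begin{bmatrix}\sqrt a&0\\0&-\sqrt a\end{bmatrix},\qquad\mathbf j\mapsto\begin{bmatrix}0&1\\b&0\end{bmatrix}.$$

\textbf{Step 1.} \textit{The pieces.} For large $\nu$ put $w_\nu=(\nu+\sqrt k\,\mathbf i)\mathbf j$ and $N_\nu=\nu^2-ak$. Then $w_\nu\mathbf i=-\mathbf iw_\nu$ and $w_\nu^2=bN_\nu$. So $\mathcal R_\nu=\Z[\mathbf i,w_\nu]\subset\OO$ is an order of reduced discriminant $4a|b|N_\nu$ in an indefinite quaternion algebra over $\Q$. Put $G_\nu=\mathcal R_\nu^1/\{\pm1\}$ and $Y_\nu^\pm=\phi_\pm(G_\nu)\backslash\bbH^2$. On $\mathcal R_\nu$ we have $\phi_-=h_\nu\phi_+h_\nu^{-1}$, where
$$h_\nu=\diag(e^{-s_\nu/2},e^{s_\nu/2}),\qquad s_\nu=\log\frac{\nu+\sqrt{ak}}{\nu-\sqrt{ak}}.$$
Note that $0<s_\nu-s_{\nu+1}=O(\nu^{-2})$.

A prime $p$ divides $N_\nu N_{\nu+1}$ for at most four classes of $\nu$ modulo $p$. Hence $\sum_{p\mid N_\nu N_{\nu+1}}1/p$ is bounded on average over $\nu$. By Lemma~\ref{L:Area}(i), for infinitely many $\nu$ both $Y_\nu^\pm$ and $Y_{\nu+1}^\pm$ have area $O(\nu^2)$. We fix such a $\nu$.

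\textbf{Step 2.} \textit{A common geodesic.} Let $\mathcal L$ be the imaginary axis, and let $g=\alpha+\alpha'w_\nu\in\mathcal R_\nu^1$ with $\alpha,\alpha'\in\Z[\mathbf i]$. The product of the off-diagonal entries of $\phi_\pm(g)$ is $bN_\nu\Nrd(\alpha')$. If $\alpha'\neq0$, then $\Nrd(\alpha')$ is a nonzero integer and
$$\cosh d(\mathcal L,\phi_\pm(g)\mathcal L)=|1+2bN_\nu\Nrd(\alpha')|\geq2N_\nu-1.$$
So the stabilizer of $\mathcal L$ is the infinite cyclic group $H=\Z[\mathbf i]^1/\{\pm1\}$, which does not depend on $\nu$. The curve $H\backslash\mathcal L$ is a two-sided simple closed geodesic in each of $Y_\nu^\pm$ and $Y_{\nu+1}^\pm$. Its distinct lifts are at least $\log\nu$ apart.

\textbf{Step 3.} \textit{Gluing.} Cut $Y_\nu^\pm$ and $Y_{\nu+1}^\pm$ along this curve. Glue the left side of each cut to the right side of the other by the identity of $H\backslash\mathcal L$. Let $\Sigma^\pm$ be corresponding connected components of the results. They are complete hyperbolic orbifolds of the same area $V_\nu=O(\nu^2)$. They contain a collar of width $\log\nu$, so $V_\nu\to\infty$.

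The natural map to the union of the two Shimura curves along $H\backslash\mathcal L$ induces a homomorphism
$$\pi_1(\Sigma^\pm)\longrightarrow G_\nu*_HG_{\nu+1}\longrightarrow\OO^1/\{\pm1\},$$
which is the same for both signs. Let $\Gamma$ be its image. Developing piece by piece shows that the composition with $\phi_\pm$ is the holonomy of $\Sigma^\pm$. Hence $\phi_\pm(\Gamma)$ are Fuchsian groups of coarea $V_\nu$.

The isometry $Y_\nu^+\to Y_\nu^-$ induced by $h_\nu$ shifts the common curve by $s_\nu$, and similarly for $\nu+1$. So $\Sigma^-$ is obtained from $\Sigma^+$ by twists of size $s_\nu-s_{\nu+1}$ along at most two curves. A closed geodesic of length $\ell$ in either orbifold crosses them at most $\ell/\log\nu$ times. Inserting a segment of length $s_\nu-s_{\nu+1}$ at each crossing gives a representative in the other orbifold. Thus all ratios of corresponding lengths are $1+O(1/(\nu^2\log\nu))$, which is the required bound for $\diam P_\Gamma$.

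Finally, $\Gamma$ contains nonelementary subgroups of both $G_\nu$ and $G_{\nu+1}$, namely the fundamental groups of two adjacent pieces. If a projection were arithmetic, Theorem~\ref{T:Geninska}(ii) would give a single matrix conjugating $\phi_+$ to $\phi_-$ on $\Gamma$. It would be proportional to both $h_\nu$ and $h_{\nu+1}$, which is impossible.
\end{proof}

Since $V_\nu=O(\nu^2)$, we have $1/(\nu^2\log\nu)=O(1/(V_\nu\log V_\nu))$. This proves Theorem B.

\begin{rem}
Take $A_0=M(2,\Q)$. The groups of Theorem~\ref{T:Examples} can then be placed in $\PSL(2,\OO_{K'})$ for any number field $K'\supset K$, without changing the diameter of their projective limit sets. So the exponent $1$ is optimal in $\PSL(2,\R)^r$ for every even $r$, and for $q>0$ the exponent $2$ in Theorem A cannot be replaced by a number smaller than $1$. The loss for $q>0$ comes only from the square root in Step 3 of Lemma~\ref{L:CrossRatio}: bending changes real translation lengths only to second order.
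\end{rem}

\end{document}
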